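# The Borodin–Olshanski processes are diffusions: all Jack parameters, vanishing of γ^±, and the exact spectral gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borodin and Olshanski constructed Feller processes on the space $\Omega$ of extreme characters of $U(\infty)$ that preserve the $zw$-measures. They left open whether the paths are continuous. We prove that they are, from every initial point, and we extend the construction to every Jack parameter $\theta>0$. Each process is the unique solution of an explicit martingale problem. Almost surely, the Voiculescu parameters $\gamma^\pm$ vanish at all positive times. We also compute the spectral gap, which does not depend on $\theta$.

## 1. Introduction

### Known results

The main theorem of [BO12] concerns the Jack parameter $\theta=1$ and assumes $z+z'+w+w'>-1$. It gives a Feller semigroup on $\Omega$, intertwined with jump chains on signatures, whose unique invariant measure is the spectral $zw$-measure. The paths are only shown to be càdlàg.

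For $\theta=1$, Olshanski later treated the jump chains without the condition on the sum of the parameters [O13], approximated the process by them [O15], and computed its generator [O16]. In [O16, §1.5] he states path continuity as a conjecture. The obstacle he identifies is that the coefficients of the generator are infinite series. Continuity is known for degenerate parameters, where the process is finite-dimensional [G09].

For general $\theta$, the boundary [OO98] and the $zw$-measures [O03b] are known. I know of no earlier construction of the dynamics.

The closest recent work treats random-matrix analogues at $\theta=1$, whose finite-dimensional approximations are already diffusions. Assiotis and Mirsajjadi [AM24, AM26] obtain continuity, convergence to equilibrium, and stochastic equations for characteristic polynomials. Assiotis and Li [AL26] prove uniqueness for those equations. These results do not cover the processes on $\Omega$.

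### What is new

To my knowledge, the following results are new.

1. Path continuity from every initial point, which proves the conjecture above.
2. The construction of the processes for all $\theta>0$. The values $\theta=\frac12$ and $\theta=2$ correspond to $U(\infty)/O(\infty)$ and $U(2\infty)/Sp(\infty)$.
3. Their characterization by a well-posed martingale problem.
4. The vanishing of $\gamma^\pm$ at all positive times, from every initial point.
5. The exact spectral gap.

Items 1, 3, 4 and 5 are new already for $\theta=1$. Item 4 implies that the $zw$-measures are concentrated on $\{\gamma^+=\gamma^-=0\}$. Analogous vanishing results are known on the Thoma simplex [O98, K24] and for Hua–Pickrell measures [Q17].

The use of polynomial observables follows [EK81, BO09]. The form of the martingale problem is parallel to [AM26, AL26]. The use of monotonicity for spectral gaps follows ideas in [C04]. The question in [BO12] about determinantal space-time correlations is not addressed here.

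## 2. Statement of the results

Fix $\theta>0$. Let $\mathbb{GT}_N=\{\lambda\in\mathbb Z^N:\lambda_1\ge\dots\ge\lambda_N\}$, and let $\mathbb T$ be the unit circle.

The space $\Omega$ consists of the points $\omega=(\alpha^\pm,\beta^\pm,\delta^\pm)$, where $\alpha^\pm,\beta^\pm$ are nonincreasing nonnegative sequences, $\beta_1^++\beta_1^-\le1$, and
$$\gamma^\pm:=\delta^\pm-\sum_i(\alpha_i^\pm+\beta_i^\pm)\ge0 .$$
It carries the product topology. Put
$$\Phi_\omega(u)=\prod_\pm e^{\gamma^\pm(u^{\pm1}-1)}\prod_{i}\frac{1+\beta_i^\pm(u^{\pm1}-1)}{\big(1-\alpha_i^\pm(u^{\pm1}-1)/\theta\big)^{\theta}},\qquad F^N_\omega=\prod_{i=1}^N\Phi_\omega(u_i).$$
Let $J_\lambda(u_1,\dots,u_N)$ be the Jack Laurent polynomial with parameter $\theta$, normalized by $J_\lambda(1,\dots,1)=1$. Markov kernels $\Lambda^N_k$ and $\Lambda_N$ are defined by
$$J_\lambda(u_1,\dots,u_k,1,\dots,1)=\sum_{\nu\in\mathbb{GT}_k}\Lambda^N_k(\lambda,\nu)J_\nu,\qquad F^N_\omega=\sum_{\lambda\in\mathbb{GT}_N}\Lambda_N(\omega,\lambda)J_\lambda. \tag{1}$$

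Throughout, $z,z',w,w'\in\mathbb C$ satisfy
$$(z+k+\theta j)(z'+k+\theta j)>0,\quad (w+k+\theta j)(w'+k+\theta j)>0\qquad(k\in\mathbb Z,\ j\in\mathbb Z_{\ge0}).$$
Thus each pair $(z+\theta j,z'+\theta j)$ is either nonreal and conjugate, or lies in one interval $(k,k+1)$, and likewise for $w,w'$. For $\theta=1$ this is the positivity condition of [BO12]. Set $\sigma=z+z'+w+w'\in\mathbb R$.

For $\lambda\in\mathbb{GT}_N$ put
$$\ell_i=\lambda_i-\theta(i-1),\qquad \hat\ell_i=\lambda_i+\theta(N-i),\qquad A_i^\pm(\lambda)=\prod_{j\ne i}\Big(1\pm\frac{\theta}{\ell_i-\ell_j}\Big).$$
Each factor lies in $[0,2]$, and $A_i^\pm(\lambda)=0$ exactly when $\lambda\pm e_i\notin\mathbb{GT}_N$. Let $Q_N$ be the irreducible matrix of jump rates
$$Q_N(\lambda,\lambda+e_i)=(\ell_i-z)(\ell_i-z')A_i^+(\lambda),\qquad Q_N(\lambda,\lambda-e_i)=(\hat\ell_i+w)(\hat\ell_i+w')A_i^-(\lambda),$$
with zero row sums. For $\theta=1$ these are the rates of [BO12].

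Finally, with $D=u\,\partial_u$, define
$$L=(u-1)(D-z)(D-z')+(u^{-1}-1)(D+w)(D+w'),$$
$$K_\omega(u,v)=2\theta\,(u-1)(v-1)\,\frac{D\Phi_\omega(u)\,\Phi_\omega(v)-\Phi_\omega(u)\,D\Phi_\omega(v)}{u-v}.$$
Let $X$ be a continuous adapted $\Omega$-valued process. We say that it *solves the martingale problem* if, for $u,v\in\mathbb T$, the processes
$$Z_t(u)=\Phi_{X_t}(u)-\Phi_{X_0}(u)-\int_0^tL\Phi_{X_s}(u)\,ds$$
are local martingales with complex-bilinear brackets
$$\langle Z(u),Z(v)\rangle_t=\int_0^tK_{X_s}(u,v)\,ds.$$

**Theorem A.** Let $\theta>0$, and let $\sigma$ be arbitrary.

1. The chains $Q_N$ do not explode. If $P^N_t$ denotes their semigroups, there is a unique Markov semigroup $P_t$ on $\Omega$ with $P_t\Lambda_N=\Lambda_NP^N_t$ for all $N$. It is Feller on $C_0(\Omega)$.
2. From every $\omega\in\Omega$, the associated process $X$ has continuous paths.
3. Its law is the unique law of a solution of the martingale problem started at $\omega$.
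4. From every $\omega$, almost surely $\gamma^+(X_t)=\gamma^-(X_t)=0$ for all $t>0$.

**Theorem B.**

1. If $\sigma\le-1$, then $P_t(\omega,\mathcal C)\to0$ as $t\to\infty$, for every $\omega$ and every compact $\mathcal C$. There is no invariant probability measure.
2. If $\sigma>-1$, the spectral $zw$-measure $M$ (see §7) is the unique invariant probability measure, and $P_t(\omega,\cdot)\to M$ weakly for every $\omega$. It is reversible and concentrated on $\{\gamma^+=\gamma^-=0\}$.
3. If $\sigma>-1$, the spectral gap of $P_t$ in $L^2(M)$, and that of every $P^N_t$, equals
$$\kappa=\frac{(\sigma+1)^2-(\tau-1)^2}{4}>0,\qquad \tau=\max\big\{1,\ \sigma,\ |\mathrm{Re}(z-z')|+|\mathrm{Re}(w-w')|\big\}.$$

According to which number attains the maximum, $\kappa$ equals $(\sigma+1)^2/4$, or $\sigma$, or $(z+w+1)(z'+w')$. In the last case all parameters are real, and we label them so that $z<z'$ and $w<w'$.

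## 3. Preliminaries

Constants $C$ may depend on the parameters and on indices such as $N,k,d$. Write $D_i=u_i\partial_{u_i}$ and $\mathbf 1=(1,\dots,1)$. We use these standard facts ([M95, Ch. VI], [OO98, §§1–2]).

**(J1)** The $J_\lambda$ are orthogonal on $\mathbb T^N$ for the weight $\prod_{i<j}|u_i-u_j|^{2\theta}$. Each $J_\lambda$ is homogeneous of degree $\sum\lambda_i$, with nonnegative coefficients and exponents in $[\lambda_N,\lambda_1]$. Also $J_{\lambda+\mathbf 1}=u_1\cdots u_NJ_\lambda$ and $J_\lambda(u^{-1})=J_{(-\lambda_N,\dots,-\lambda_1)}(u)$.

**(J2)** The operator $H=\sum_iD_i^2+\theta\sum_{i<j}\frac{u_i+u_j}{u_i-u_j}(D_i-D_j)$ acts on $J_\lambda$ with eigenvalue $\sum\lambda_i^2+\theta\sum_{i<j}(\lambda_i-\lambda_j)$.

**(J3)** Pieri rule: $(u_1+\dots+u_N)J_\lambda=\sum_iA_i^+(\lambda)J_{\lambda+e_i}$.

**(J4)** Binomial formula: for a partition $\lambda$ with at most $N$ parts,
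$$J_\lambda(1+x,1,\dots,1)=\sum_k \frac{g_k(\lambda)\,x^k}{(N\theta)_k},$$
where $g_k(\lambda)$ does not depend on $N$ and $(a)_k$ is the rising factorial.

On $\mathbb T$ write $\Phi_\omega(u)=\sum_n\varphi_n(\omega)u^n$. Then $\varphi(\omega)=\Lambda_1(\omega,\cdot)$ is the law of a signed sum of independent Poisson, Bernoulli and negative binomial variables. Put
$$m_k=\sum_n n^k\varphi_n,\qquad q=1+m_2 .$$
On $\mathbb C\setminus\mathbb R$ define $\Psi_\omega=\log\Phi_\omega$ using the principal logarithm of each linear factor.

**Lemma 1.**

(a) The map $\omega\mapsto\Phi_\omega\in C^\infty(\mathbb T)$ is continuous and injective, and $\Psi$ is continuous on $\Omega\times(\mathbb C\setminus\mathbb R)$.

(b) $\sum_n|n|^k\varphi_n\le Cq^{k/2}$.

(c) The sets $\{q\le r\}$ are compact, and $\omega\mapsto(m_k(\omega))_{k\ge1}$ is a homeomorphism onto a closed subset of $\mathbb R^{\mathbb N}$.

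*Proof.* (a) Extract the factor $\prod_\pm e^{\delta^\pm(u^{\pm1}-1)}$. The $i$th remaining factor is $1+O\big((\alpha_i^\pm)^2+(\beta_i^\pm)^2\big)$, and $\alpha_i^\pm,\beta_i^\pm\le\delta^\pm/i$. So the product converges locally uniformly in $(\omega,u)$, both for $u$ near $\mathbb T$ and for $u\notin\mathbb R$. Off $\mathbb R$, so does the series of logarithms. This gives continuity.

The positive poles of $\Phi'/\Phi$ determine $\alpha^\pm$. Moreover $\gamma^+=\lim_{y\to\infty}\Psi'(iy)$, by (9) below, and $\gamma^-$ is found symmetrically. The zeros of $\Phi$ determine the monotone sequence $(\dots,1-\beta_2^-,1-\beta_1^-,\beta_1^+,\beta_2^+,\dots)$ up to a shift. A nontrivial shift multiplies $\Phi$ by a nontrivial power of $u$. This gives injectivity.

(b) The first two cumulants of $\varphi(\omega)$ are
$$c_1=\delta^+-\delta^-,\qquad c_2=\sum_\pm\Big(\gamma^\pm+\sum_i\big[\alpha_i^\pm(1+\alpha_i^\pm/\theta)+\beta_i^\pm(1-\beta_i^\pm)\big]\Big).$$
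For $k\ge2$, a Bernoulli summand has $k$th cumulant $O(\beta(1-\beta))$, and a negative binomial summand has $k$th cumulant $O(\alpha+\alpha^k)$. Hence $|c_k|\le C(c_2+c_2^{k/2})$. Since $q=1+c_1^2+c_2$, the moment–cumulant formula gives (b) for even $k$. Cauchy–Schwarz gives it for odd $k$.

(c) One of $\beta_1^\pm$ is at most $\frac12$, and for that sign $\delta^\pm\le2c_2$. So $\delta^++\delta^-\le|c_1|+4c_2$, which gives compactness. The moments determine the analytic function $\Phi_\omega$. The moment map is therefore continuous, injective and proper. ∎

A family of probability measures $\mu_N$ on $\mathbb{GT}_N$ is *coherent* if $\mu_{N+1}\Lambda^{N+1}_N=\mu_N$. By [OO98, Theorem 1.3], the extreme coherent families are exactly the families $(\Lambda_N(\omega,\cdot))_N$. Every coherent family is a unique mixture of extreme ones ([O03a, §9], [O13, Theorem 5.1]). By Lemma 1 and orthogonality, the parametrization by $\omega$ is continuous and injective, hence a Borel isomorphism onto its image. Therefore:

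**(B)** The map $\mu\mapsto(\mu\Lambda_N)_N$ is a bijection from probability measures on $\Omega$ to coherent families.

**Lemma 2.** Let $\mu_j,\mu$ be probability measures on $\Omega$. If $\mu_j\Lambda_N\to\mu\Lambda_N$ pointwise for every $N$, then $\mu_j\to\mu$ weakly.

*Proof.* By Lemma 1(b) and the Paley–Zygmund inequality, $\varphi(\omega)$ gives mass at least some constant $c>0$ to $\{n:1+n^2\ge q(\omega)/2\}$. Hence
$$\mu_j(q>2r)\le c^{-1}(\mu_j\Lambda_1)(1+n^2>r),$$
so $(\mu_j)$ is tight. The functions $\Lambda_N(\cdot,\lambda)$ are bounded and continuous, so (B) identifies every limit point with $\mu$. ∎

## 4. The chains and their consistency

On smooth symmetric functions on $\mathbb T^N$ define
$$\mathcal L_N=\sum_iL_{u_i}+2\theta\sum_{i<j}\frac{(u_i-1)(u_j-1)}{u_i-u_j}(D_i-D_j).$$
The function $(D_i-D_j)F$ vanishes on $\{u_i=u_j\}$. Dividing it by $u_i-u_j$ is a continuous operation in $C^\infty$, and lowers the order of vanishing at $\mathbf 1$ by at most one. The following properties are now immediate.

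**(L1)** $(\mathcal L_{N+1}F)|_{u_{N+1}=1}=\mathcal L_N(F|_{u_{N+1}=1})$, and $\mathcal L_NF(\mathbf 1)=0$.

**(L2)** Neither $L_{u_i}$ nor any pair term lowers the order of vanishing at $\mathbf 1$. Here we use that the coefficient of $D^2$ in $L$ is $(u-1)^2/u$. So the derivatives of order at most $d$ at $\mathbf 1$ of each term of $\mathcal L_NF$ are linear combinations of those of $F$.

**(L3)** $\displaystyle \mathcal L_NF^N_\omega=\sum_iL\Phi_\omega(u_i)\prod_{k\ne i}\Phi_\omega(u_k)+\sum_{i<j}K_\omega(u_i,u_j)\prod_{k\ne i,j}\Phi_\omega(u_k)$.

**Lemma 3.** $\mathcal L_NJ_\lambda=\sum_\nu Q_N(\lambda,\nu)J_\nu$. Consequently $Q_{N+1}\Lambda^{N+1}_N=\Lambda^{N+1}_NQ_N$.

*Proof.* Put $p=\sum u_i$, $E=\sum D_i$, and $H_0=\frac12\big(H-(1+\theta(N-1))E\big)$. By (J2), the eigenvalue of $H_0$ increases by $\ell_i$ when $\lambda$ is replaced by $\lambda+e_i$. Direct computation gives
$$[H_0,p]=\sum_iu_iD_i,\qquad [H_0,[H_0,p]]=\sum_iu_iD_i^2+2\theta\sum_{i<j}\frac{u_iu_j}{u_i-u_j}(D_i-D_j).$$
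The second identity uses
$$\Big[\tfrac{u+v}{u-v}(D_u-D_v),\ uD_u+vD_v\Big]=uD_u+vD_v+\tfrac{4uv}{u-v}(D_u-D_v).$$

Split $\mathcal L_N$ into its parts of degree $1$, $0$ and $-1$. The part of degree $1$ is
$$[H_0,[H_0,p]]-(z+z')[H_0,p]+zz'p.$$
By (J3), it produces the upward rates. The part of degree $-1$ is obtained from it by $u\mapsto u^{-1}$ and $(z,z')\mapsto(w,w')$. By (J1), it produces the downward rates. The part of degree $0$ is
$$-2H+(z+z'-w-w')E-N(zz'+ww'),$$
which acts diagonally. Evaluation at $\mathbf 1$ shows that the row sums vanish.

The second assertion follows from (L1) and (1). ∎

**Lemma 4.** The chain $Q_N$ does not explode. For every $h$ of polynomial growth,
$$P^N_th=h+\int_0^tP^N_sQ_Nh\,ds. \tag{2}$$
Moreover $P^{N+1}_t\Lambda^{N+1}_N=\Lambda^{N+1}_NP^N_t$.

*Proof.* Put $V_k(\lambda)=\big((1+\sum D_i^2)^kJ_\lambda\big)(\mathbf 1)$. This is the mean of $(1+\|n\|^2)^k$ under the probability law on $\mathbb Z^N$ with generating function $J_\lambda$.

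By (J2), $\|\lambda\|^2\le HJ_\lambda(\mathbf 1)$. The right side is a fixed linear combination of derivatives of order at most two at $\mathbf 1$, so it is at most $CV_1(\lambda)$. With Jensen's inequality and (J1), this gives $V_k\asymp(1+\|\lambda\|^2)^k$.

Lemma 3 and (L2) give $|Q_NV_k|\le CV_k$. So the chain stopped on leaving any finite set satisfies $\mathbb E_\lambda V_k\le e^{Ct}V_k(\lambda)$ at time $t$. This proves non-explosion and
$$P^N_tV_k\le e^{Ct}V_k. \tag{3}$$
The rates grow at most quadratically. The same bounds therefore give the uniform integrability needed to remove the stopping in Dynkin's formula, which proves (2).

We record a uniqueness fact. Suppose that probability vectors $\mu_t$ satisfy
$$\mu_t(\lambda)=\mu_0(\lambda)+\int_0^t(\mu_sQ_N)(\lambda)\,ds\qquad\text{for all }\lambda. \tag{4}$$
Variation of constants and iteration show that $\mu_t$ dominates the minimal solution $\mu_0P^N_t$. Both have mass one, so they are equal.

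Apply (2) at level $N+1$ to $h=\Lambda^{N+1}_N(\cdot,\lambda)$. By Lemma 3, every row of $P^{N+1}_t\Lambda^{N+1}_N$ satisfies (4). This proves the intertwining. ∎

## 5. Proof of Theorem A(1)–(3)

### The semigroup and its moments

By Lemma 4, the family $(\Lambda_N(\omega,\cdot)P^N_t)_N$ is coherent. Let $P_t(\omega,\cdot)$ be the measure corresponding to it under (B). By Scheffé's lemma and Lemma 2, it is weakly continuous in $(t,\omega)$. The semigroup property and uniqueness follow from (B).

Let $n_1,\dots,n_N$ be independent with law $\varphi(\omega)$. All coefficients in (1) are nonnegative, so
$$\Lambda_NV_k(\omega)=\mathbb E\big(1+\textstyle\sum n_i^2\big)^k\le Cq(\omega)^k.$$
Thus $\Lambda_N(\omega,\cdot)$ has all moments, and the series for $F_\omega^N$ in (1) converges in $C^\infty(\mathbb T^N)$. For $N=k$ we also have $\Lambda_kV_k\ge\mathbb E\prod(1+n_i^2)=q^k$. So (3) gives
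$$P_tq^k\le Ce^{Ct}q^k. \tag{5}$$

**Lemma 5 (chain rule).** Let $\xi$ be a distribution on $\mathbb T$, and put
$$f(\omega)=\xi(\Phi_\omega),\qquad b(\omega)=\xi(L\Phi_\omega),\qquad a(\omega)=(\xi\otimes\xi)(K_\omega).$$
These functions are continuous and bounded by constant multiples of a power of $q$. For every polynomial $p$,
$$P_t\,p(f)=p(f)+\int_0^tP_s\big[p'(f)\,b+\tfrac12p''(f)\,a\big]\,ds. \tag{6}$$

*Proof.* The first claim follows from Lemma 1. For the second, it suffices to take $p(x)=x^N$. The function $h(\lambda)=\xi^{\otimes N}(J_\lambda)$ has polynomial growth. By (1), Lemma 3 and (L3),
$$\Lambda_Nh=f^N,\qquad \Lambda_NQ_Nh=\xi^{\otimes N}(\mathcal L_NF^N_\omega)=Nf^{N-1}b+\tbinom N2f^{N-2}a.$$
Apply $\Lambda_N$ to (2) and use $\Lambda_NP^N_s=P_s\Lambda_N$. The moment bounds justify Fubini's theorem. ∎

### Continuity of paths

Take $\xi(\Phi)=D^d\Phi(1)$, so that $f=m_d$. By (L2), $b$ is a linear combination of $m_0,\dots,m_d$, and $a$ is a linear combination of the products $m_im_j$ with $i+j\le2d$. Hence
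$$|b|\le Cq^{d/2},\qquad |a|\le Cq^d. \tag{7}$$

Let $X$ be a Markov process with semigroup $P_t$, started at $\omega$. For $t\le1$ and $k\ge2$ put
$$Y=q(\omega)^{-dk}\sup_{s\le t}\mathbb E_\omega|f(X_s)-f(\omega)|^{2k}.$$
This is finite by (5). Apply (6) with $p(x)=(x-f(\omega))^{2k}$. Hölder's inequality, (5) and (7) give
$$Y\le Ct\big(Y^{1-1/(2k)}+Y^{1-1/k}\big),$$
and so $Y\le Ct^k$. By the Markov property and (5),
$$\mathbb E_\omega|m_d(X_t)-m_d(X_s)|^{2k}\le C_T\,q(\omega)^{dk}\,|t-s|^k\qquad(s,t\le T).$$

By Kolmogorov's criterion, $(m_d(X_t))_{d\ge1}$ has a continuous modification in $\mathbb R^{\mathbb N}$. At rational times it lies in the image of $\Omega$. That image is closed by Lemma 1(c), so it lies there at all times. The inverse homeomorphism gives a continuous modification of $X$. This proves A(2).

### The martingale problem: existence

By (6) and the Markov property,
$$p(f(X_t))-\int_0^t\big[p'(f)b+\tfrac12p''(f)a\big](X_s)\,ds$$
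is a continuous martingale. Take $p=x$ and $p=x^2$, and compare with Itô's formula. This shows that $f(X)$ has drift $b(X_t)\,dt$ and bracket $a(X_t)\,dt$. Taking for $\xi$ evaluations at points of $\mathbb T$ and polarizing, we see that $X$ solves the martingale problem.

### The Feller property

By (7) with $d=2$ and Itô's formula, $e^{-Ct}/q(X_t)$ is a positive supermartingale for large $C$. Hence
$$P_t(\omega,\{q\le r\})\le re^{Ct}/q(\omega),$$
which tends to $0$ as $\omega\to\infty$. Together with weak continuity, this gives $P_tC_0(\Omega)\subset C_0(\Omega)$. For such a Markov semigroup, pointwise continuity at $t=0$ implies strong continuity. This proves A(1).

### The martingale problem: uniqueness

Let $X$ be any solution started at $\omega$, with filtration $(\mathcal F_t)$. Let $T_r=\inf\{t:q(X_t)\ge r\}$; these times tend to infinity by continuity. By Itô's formula and (L3),
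$$F^N_{X_t}(u)-\int_0^t\mathcal L_NF^N_{X_s}(u)\,ds,$$
stopped at $T_r$, is a martingale. On bounded time intervals it is bounded uniformly in $u\in\mathbb T^N$.

Extract the coefficient of $J_\lambda$ by integration, using (J1). We find that
$$\Lambda_N(X_t,\lambda)-\int_0^t\sum_\nu\Lambda_N(X_s,\nu)Q_N(\nu,\lambda)\,ds$$
is a local martingale. The sum over $\nu$ is finite, so this process is bounded on bounded time intervals and is a martingale.

Let $A\in\mathcal F_s$ have positive probability. Then $\mu_t=\mathbb E[\Lambda_N(X_{s+t},\cdot)\mid A]$ satisfies (4), so $\mu_t=\mu_0P^N_t$. By (B),
$$\mathrm{Law}(X_{s+t}\mid A)=\mathrm{Law}(X_s\mid A)\,P_t.$$
So $X$ is Markov with semigroup $P_t$. This proves A(3). ∎

## 6. Proof of Theorem A(4)

We rescale the path just before a given time $t_0>0$. The limit solves a deterministic equation backward in time. If $\gamma^+(X_{t_0})>0$, this solution violates a monotonicity property inherited from $\Omega$.

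**Step 1: estimates on $\Omega$.** Let $\mathbb H$ be the upper half-plane. We have $\Psi_\omega'=G^++G^-$, where
$$G^+(v)=\gamma^++\sum_i\frac{\beta_i^+}{1-\beta_i^++\beta_i^+v}+\sum_i\frac{\theta\alpha_i^+}{\theta+\alpha_i^+-\alpha_i^+v},$$
$$G^-(v)=-\frac{\gamma^-}{v^2}-\frac1v\sum_i\frac{\beta_i^-}{(1-\beta_i^-)v+\beta_i^-}-\frac1v\sum_i\frac{\theta\alpha_i^-}{(\theta+\alpha_i^-)v-\alpha_i^-}.$$
Term by term,
$$y\mapsto\mathrm{Re}\,G^+(iy)\ \text{ is nonincreasing on }(0,\infty). \tag{8}$$

For $a,b\ge0$ and $v\in\mathbb H$ we have $|a\pm bv|\ge\frac12(a+b|v|)\sin(\arg v)$. Hence, as $R\to\infty$,
$$G^+(Ru)=O(1),\qquad G^-(Ru)=O(1/R),\qquad \Psi_\omega(Ru)=O(R).$$
Here and below, such bounds are uniform for $(\omega,u)$ in compact subsets of $\Omega\times\mathbb H$. The last bound follows by integrating along a ray. For fixed $\omega$, dominated convergence gives
$$\Psi_\omega'(Ru)\to\gamma^+,\qquad R^{-1}\Psi_\omega(Ru)\to\gamma^+u. \tag{9}$$

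**Step 2: the equation for $\Psi$.** Stop $X$ at $T_r$. Consider the identities saying that
$$Z(u)\qquad\text{and}\qquad Z(u)Z(v)-\int K_{X_s}(u,v)\,ds$$
are martingales, tested against events. They are holomorphic in each of $u,v\in\mathbb C\setminus\mathbb R$ and hold on both open half-circles. So they hold on all of $\mathbb C\setminus\mathbb R$.

The function $\Phi$ has no zeros there. With $g(v)=v\Psi_\omega'(v)$, Itô's formula gives
$$d\Psi_{X_t}(v)=dW_t(v)+B_{X_t}(v)\,dt,$$
where
$$B_\omega(v)=(v-1)(g-z)(g-z')+(v^{-1}-1)(g+w)(g+w')+(1-\theta)(v-1)^2g'.$$
Here $W(v)$ is a continuous local martingale with
$$d\langle W(v),\overline{W(v)}\rangle_t=2\theta|v-1|^2\,\frac{\mathrm{Im}\,g(v)}{\mathrm{Im}\,v}\,dt .$$

Step 1 and Cauchy's estimates give $g(Ru)=O(R)$ and $g'(Ru)=O(1)$. Therefore
$$B_\omega(Ru)=R^3u^3\,\Psi_\omega'(Ru)^2+O(R^2). \tag{10}$$
Also, up to time $T_r$, the bracket density of $R^{-1}W(Ru)$ is bounded uniformly in large $R$.

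Cover $[0,T]$ by $O(R^2)$ intervals of length $R^{-2}$, and apply the Burkholder–Davis–Gundy inequality on each. For
$$\Delta_R=\sup\big\{R^{-1}|W_t(Ru)-W_{t'}(Ru)|:\ t,t'\le T\wedge T_r,\ |t-t'|\le R^{-2}\big\}$$
this gives $\mathbb E\Delta_R^4=O(R^{-2})$, which is summable over integers $R$. So almost surely $\Delta_R\to0$ along the integers, simultaneously for all $r,T\in\mathbb N$ and all $u\in\mathbb H$ with rational coordinates.

**Step 3: the rescaled limit.** Fix a continuous path with this property. Let $t_0>0$ be arbitrary, and put $\gamma=\gamma^+(X_{t_0})$. For large integers $R$ and $0\le s\le1$ define
$$\psi_R(s,u)=R^{-1}\Psi_{X_{t_0-s/R^2}}(Ru),$$
$$e_R(s,u)=\psi_R(s,u)-\gamma u+\int_0^su^3\big(\partial_u\psi_R(s',u)\big)^2ds'.$$
Both are holomorphic in $u\in\mathbb H$. They are locally bounded uniformly in $s$ and $R$, since the path stays in a compact set up to time $t_0$.

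By (9), (10) and $\Delta_R\to0$, we have $e_R(s,u)\to0$ uniformly in $s$, for each rational $u$. Cauchy's estimates make the convergence locally uniform in $u$.

The functions $\psi_R-e_R$ are Lipschitz in $s$, uniformly in $R$ and locally uniformly in $u$. By Arzelà–Ascoli, a subsequence of $\psi_R$ converges locally uniformly to a continuous function $\psi$, holomorphic in $u$, with
$$\psi(s,u)=\gamma u-\int_0^su^3\big(\partial_u\psi(s',u)\big)^2ds' .$$
Hence $\psi(s,u)=\gamma u-s\gamma^2u^3+o(s)$ as $s\downarrow0$, locally uniformly in $u$. Differentiating in $u$,
$$\mathrm{Re}\,\partial_u\psi(s,2i)-\mathrm{Re}\,\partial_u\psi(s,i)=9\gamma^2s+o(s).$$
By (8) and $G^-(Ru)=O(1/R)$, the left side is at most $0$. So $\gamma=0$.

Exchanging the $+$ and $-$ coordinates replaces $\Phi(u)$ by $\Phi(1/u)$. It maps solutions of the martingale problem to solutions with $(z,z')$ and $(w,w')$ exchanged. This gives the claim for $\gamma^-$. ∎

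## 7. Proof of Theorem B(1)–(2)

### Invariant measures

The $zw$-weights on $\mathbb{GT}_N$ [O03b] are the positive numbers
$$\prod_{i<j}\frac{\Gamma(\ell_i-\ell_j+1)\Gamma(\ell_i-\ell_j+\theta)}{\Gamma(\ell_i-\ell_j)\Gamma(\ell_i-\ell_j+1-\theta)}\ \prod_i\frac1{\Gamma(z+1-\ell_i)\Gamma(z'+1-\ell_i)\Gamma(w+1+\hat\ell_i)\Gamma(w'+1+\hat\ell_i)}.$$
By $\Gamma(x+1)=x\Gamma(x)$, they satisfy detailed balance for $Q_N$.

Each pair factor is $O(|\ell_i-\ell_j|^{2\theta})$. The $i$th factor of the second product is of exact order $(1+|\ell_i|)^{-\sigma-2-2\theta(N-1)}$. So the weight is $O\big(\prod(1+|\ell_i|)^{-\sigma-2}\big)$, and for $N=1$ this order is exact. We now use the standard ergodic theory of irreducible non-explosive chains [N97, Ch. 3].

Let $\sigma\le-1$. The weights for $N=1$ are not summable, so $Q_1$ is not positive recurrent and $P^1_t(n,n')\to0$. Given a compact set $\mathcal C$, choose $R$ with $\sum_{|n|\le R}\varphi_n\ge\frac12$ on $\mathcal C$. Then
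$$P_t(\omega,\mathcal C)\le2\sum_n\varphi_n(\omega)P_t^1(n,[-R,R])\to0.$$
This proves B(1).

From now on let $\sigma>-1$. The normalized weights form the unique invariant law $M_N$ of $P^N_t$. It is reversible, and the chain converges to it from any initial law. The measure $M_{N+1}\Lambda^{N+1}_N$ is also invariant for $P_t^N$, so $(M_N)$ is coherent. The *spectral $zw$-measure* $M$ is the measure corresponding to this family under (B).

By (B), $M$ is the unique invariant law of $P_t$. Lemma 2 gives $P_t(\omega,\cdot)\to M$; this way of transferring convergence is due to [AM24]. Since $M=MP_1$, Theorem A(4) shows that $\gamma^\pm=0$ almost everywhere for $M$.

### Reversibility

Let $U_N:L^2(M_N)\to L^2(M)$ be the contraction given by $\Lambda_N$. We claim that $U_NU_N^*\to I$ strongly.

Sample $\omega$ from $M$. Given $\omega$, let $(\lambda^{(N)})$ be the backward Markov chain with marginals $\Lambda_N(\omega,\cdot)$ and transitions $\Lambda_N^{N+1}$. For fixed $\omega$, the reverse martingales $\Lambda^N_k(\lambda^{(N)},\nu)$ converge almost surely as $N\to\infty$, and their limits have means $\Lambda_k(\omega,\nu)$.

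For each $k$, the total mass of the limit is at most one and has mean one, so it equals one. The limits thus form a random coherent family whose mean is extreme. Such a family is almost surely equal to its mean. Therefore $\omega$ is almost surely a measurable function of $(\lambda^{(N)})_{N}$.

For $G\in L^2(M)$, martingale convergence now gives
$$U_N^*G(\lambda^{(N)})=\mathbb E[G(\omega)\mid\lambda^{(1)},\dots,\lambda^{(N)}]\to G(\omega)\quad\text{in }L^2.$$
Conditioning on $\omega$ proves the claim. Consequently
$$P_t=\lim_{N}P_tU_NU_N^*=\lim_NU_NP_t^NU_N^*\quad\text{strongly}, \tag{11}$$
so $P_t$ is self-adjoint. This proves B(2). ∎

## 8. Proof of Theorem B(3)

First, $\kappa>0$. This is clear if $\tau=1$ or $\tau=\sigma$. Otherwise the parameters are real, with $z<z'$ and $w<w'$, and $\kappa=\frac12(\sigma+\tau)(z+w+1)$. If $z+w\le-1$, then $\lfloor z\rfloor+\lfloor w\rfloor\le-2$. This gives $z'+w'<0$ and $\sigma<-1$, a contradiction.

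### One particle

**Lemma 6.** The spectral gap of $P^1_t$ is $\kappa$.

*Proof.* Put $b_n=(n-z)(n-z')$ and $d_n=(n+w)(n+w')$. On $\ell^2(\mathbb Z)$ consider
$$(\partial f)_n=\sqrt{d_{n+1}}\,f_{n+1}-\sqrt{b_n}\,f_n,\qquad(\partial^*h)_n=\sqrt{d_n}\,h_{n-1}-\sqrt{b_n}\,h_n,$$
with their maximal domains. The coefficients are $O(1+|n|)$. So the commutators with the cutoffs $(1-|n|/R)_+$ tend strongly to zero as $R\to\infty$. Finitely supported sequences are therefore a core for both operators, and the two are mutually adjoint.

Multiplication by $\sqrt{M_1}$ identifies the Dirichlet form of the chain with $\|\partial f\|^2$. The kernel of $\partial$ is spanned by $\sqrt{M_1}$. A nonzero solution of $\partial^*h=0$ has $|h_n|^2\asymp(1+|n|)^\sigma$, so it is not in $\ell^2$. By polar decomposition, the gap is
$$\inf\|\partial^*h\|^2/\|h\|^2,$$
taken over nonzero, real, finitely supported $h$.

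Put $\zeta=z-z'$ and $\eta=w-w'$. Each is either imaginary, or real of modulus less than $1$. Put
$$x=n+\tfrac14(w+w'-z-z'),\qquad S=-\tfrac18(\zeta^2+\eta^2)-\tfrac1{16}\sigma^2,\qquad\rho=\tfrac18(\eta^2-\zeta^2).$$
Then, with the upper sign for $b_n$,
$$b_n,\ d_n=x^2+S+\tfrac18\sigma^2\mp\big(\tfrac12\sigma x-\rho\big).$$
Define in the same way
$$\tilde b_n,\ \tilde d_n=x^2+S+\tfrac18\tau^2\mp\big(\tfrac12\tau x-\rho\sigma/\tau\big).$$
Expanding gives
$$b_n+d_{n+1}=\tilde b_{n+1}+\tilde d_n+\kappa,\qquad \tilde b_n+\tilde d_n=b_n+d_n+\tfrac14(\tau^2-\sigma^2),$$
$$\tilde b_n\tilde d_n-b_nd_n=\varepsilon:=\frac{(\tau^2-\sigma^2)\big(\tau^2-(\zeta+\eta)^2\big)\big(\tau^2-(\zeta-\eta)^2\big)}{64\,\tau^2}.$$

We have $\tau\ge|\sigma|$. The last two factors in the numerator are either both nonnegative or complex conjugate. So $\varepsilon\ge0$, and $\varepsilon=0$ if $\tau>1$. Since $\tilde b_n$ and $\tilde d_n$ have positive sum and product, both are positive. Now
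$$\|\partial^*h\|^2-\kappa\|h\|^2=\sum_n\Big(\sqrt{\tilde b_n}\,h_{n-1}-\sqrt{\tilde d_n}\,h_n\Big)^2+2\sum_n\Big(\sqrt{b_nd_n+\varepsilon}-\sqrt{b_nd_n}\Big)h_{n-1}h_n. \tag{12}$$
Replacing $h$ by $|h|$ does not increase $\|\partial^*h\|$. So the gap is at least $\kappa$.

For the converse, define $y_0=1$ and $y_n/y_{n-1}=(\tilde b_n/\tilde d_n)^{1/2}$. Since $\tilde b_n/\tilde d_n=1-\tau/n+O(n^{-2})$, we have $y_n^2\asymp(1+|n|)^{-\tau}$. For $h_n=y_n\chi_n$, the first sum in (12) equals
$$\sum_n\tilde d_n\,y_n^2(\chi_n-\chi_{n-1})^2.$$

If $\tau>1$, take $\chi_n=(1-|n|/R)_+$. The first sum tends to $0$ as $R\to\infty$, the second sum vanishes, and $\|h\|\ge1$.

If $\tau=1$, take $\chi_n=(1-|\log n/\log R-2|)_+$ for $n\ge1$, and $\chi_n=0$ otherwise. The first sum is $O(1/\log R)$, the second is $O(R^{-2})$, and $\|h\|^2\asymp\log R$.

In both cases the quotient tends to $\kappa$. ∎

### Monotonicity

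Order $\mathbb{GT}_N$ coordinatewise. This order is generated by the steps $\lambda\to\lambda+e_i$.

Suppose $\lambda\le\nu$ and $\lambda_i=\nu_i$. Comparing factors gives $A_i^+(\lambda)\le A_i^+(\nu)$ and $A_i^-(\lambda)\ge A_i^-(\nu)$. Couple two copies of the chain so that equal $i$th coordinates jump together at the smaller of their two rates, with all remaining jumps made separately. This coupling preserves the order. So $P^N_t$ preserves bounded nondecreasing functions.

**Lemma 7.** Let $F$ be bounded and strictly increasing on $\mathbb{GT}_N$, and let $\kappa'>0$. Suppose that $P^N_tF(\nu)-P^N_tF(\lambda)=O(e^{-\kappa't})$ for each pair $\lambda,\nu$. Then the gap of $P^N_t$ is at least $\kappa'$.

*Proof.* Let $h$ be real and finitely supported, with $M_N$-mean zero. Only finitely many steps touch its support, so $cF\pm h$ are nondecreasing for large $c$. For $\lambda\le\nu$ we get
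$$|P^N_th(\nu)-P^N_th(\lambda)|\le c\big(P^N_tF(\nu)-P^N_tF(\lambda)\big)=O(e^{-\kappa't}).$$
By connectedness, the left side is $O(e^{-\kappa't})$ for every pair. Since $h$ has finite support and mean zero, $\langle h,P^N_th\rangle=O(e^{-\kappa't})$. So the spectral measure of $h$ for $-Q_N$ is carried by $[\kappa',\infty)$. Such $h$ are dense among functions of mean zero. ∎

**Lemma 8.** If $f$ is strictly increasing on $\mathbb Z$, then $\Lambda^N_1f$ is strictly increasing on $\mathbb{GT}_N$.

*Proof.* Let $0=S_0<S_1<\dots<S_N=1$ be the partial sums of a Dirichlet$(\theta,\dots,\theta)$ vector. We claim that
$$J_\lambda(1+x,1,\dots,1)=(1+x)^{\lambda_N}\,\mathbb E\prod_{k<N}(1+xS_k)^{\lambda_k-\lambda_{k+1}}.$$
This is clear for $N=1$. For $N\ge2$, (J1) lets us assume $\lambda_N=0$. The ratios $S_k/S_{N-1}$, $k<N$, are the corresponding partial sums for $N-1$. They are independent of $S_{N-1}$, and $\mathbb ES_{N-1}^k=((N-1)\theta)_k/(N\theta)_k$. The claim follows by induction from (J4).

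Take any integer $a\le\lambda_N$ and independent uniform variables $\xi_j$ on $[0,1]$, independent of the $S_k$. By the claim, $\Lambda^N_1(\lambda,\cdot)$ is the law of
$$a+\sum_{j>a}\mathbb 1\{\xi_j\le S_{k_j}\},\qquad k_j=\#\{i:\lambda_i\ge j\}.$$
Passing from $\lambda$ to $\lambda+e_i$ changes a single $k_j$, from $i-1$ to $i$. This never decreases the sum, and increases it with positive probability. ∎

Fix a bounded strictly increasing $f$ on $\mathbb Z$. Put $f_t=P^1_tf$ and $F=\Lambda^N_1f$, so that $P^N_tF=\Lambda^N_1f_t$.

By Lemma 6, $f_t(n)-M_1(f)=O(e^{-\kappa t})$ for each $n$. The rows of $\Lambda^N_1$ are finite, so Lemmas 7 and 8 show that the gap of $P^N_t$ is at least $\kappa$.

Conversely, $P^N_tF(n,\dots,n)=f_t(n)$. So Lemma 7 at level one shows that the gap of $P^N_t$ cannot exceed that of $P^1_t$. Thus every $P_t^N$ has gap $\kappa$. By (11), the gap of $P_t$ is at least $\kappa$.

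### The upper bound on $\Omega$

Suppose the gap of $P_t$ is at least $\kappa'>0$. Put
$$G_t=P_tU_1f=\sum_nf_t(n)\varphi_n.$$
By the spectral theorem, for $t\ge1$ and $s>0$,
$$s^{-1}\,\mathbb E_M\big(G_t(X_s)-G_t(X_0)\big)^2\le Ce^{-2\kappa't}.$$

Apply Lemma 5 to the distribution with $\xi(u^n)=f_t(n)$, and let $a_t$ be the corresponding function $a$. By (6), path continuity and (5),
$$s^{-1}\mathbb E_\omega\big(G_t(X_s)-G_t(\omega)\big)^2\to a_t(\omega)\qquad(s\downarrow0).$$
Fatou's lemma gives $\int a_t\,dM\le Ce^{-2\kappa't}$.

On the other hand,
$$K_\omega(u,v)=2\theta(u-1)(v-1)\sum_{j>k}(j-k)\varphi_j\varphi_k\,\frac{u^jv^k-u^kv^j}{u-v}.$$
Every quotient here is a Laurent polynomial with nonnegative coefficients. Also $\xi((u-1)u^n)=f_t(n+1)-f_t(n)\ge0$. Keeping only the term $(j,k)=(n+1,n)$, we obtain
$$a_t\ge2\theta\,\varphi_{n+1}\varphi_n\,\big(f_t(n+1)-f_t(n)\big)^2 .$$
Since $J_{(n+1,n)}=\frac12(u_1u_2)^n(u_1+u_2)$, formula (1) gives
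$$\int\varphi_{n+1}\varphi_n\,dM\ge\tfrac12M_2(n+1,n)>0.$$
Hence $f_t(n+1)-f_t(n)=O(e^{-\kappa't})$ for every $n$. Lemmas 7 and 6 now give $\kappa'\le\kappa$. This proves B(3). ∎

## References

[AL26] T. Assiotis, F. Li, *On some stochastic evolutions on Laguerre–Pólya functions*, arXiv:2611.08073.

[AM24] T. Assiotis, Z. S. Mirsajjadi, *ISDE with logarithmic interaction and characteristic polynomials*, arXiv:2408.00717.

[AM26] T. Assiotis, Z. S. Mirsajjadi, *$\mathsf{GL}_N(\mathbb C)$ Brownian motion and stochastic PDE on entire functions*, arXiv:2605.06429.

[BO09] A. Borodin, G. Olshanski, *Infinite-dimensional diffusions as limits of random walks on partitions*, Probab. Theory Related Fields 144 (2009).

[BO12] A. Borodin, G. Olshanski, *Markov processes on the path space of the Gelfand–Tsetlin graph and on its boundary*, J. Funct. Anal. 263 (2012); arXiv:1009.2029.

[C04] M.-F. Chen, *From Markov Chains to Non-Equilibrium Particle Systems*, 2nd ed., World Scientific, 2004.

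[EK81] S. N. Ethier, T. G. Kurtz, *The infinitely-many-neutral-alleles diffusion model*, Adv. Appl. Probab. 13 (1981).

[G09] V. Gorin, *Non-colliding Jacobi processes as limits of Markov chains on Gelfand–Tsetlin graph*, arXiv:0812.3146.

[K24] S. Korotkikh, *Dirichlet forms of diffusion processes on Thoma simplex*, preprint, 2024.

[M95] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford University Press, 1995.

[N97] J. R. Norris, *Markov Chains*, Cambridge University Press, 1997.

[OO98] A. Okounkov, G. Olshanski, *Asymptotics of Jack polynomials as the number of variables goes to infinity*, Int. Math. Res. Notices 1998, no. 13; arXiv:q-alg/9709011.

[O98] G. Olshanski, *Point processes and the infinite symmetric group. Part I*, arXiv:math/9804086.

[O03a] G. Olshanski, *The problem of harmonic analysis on the infinite-dimensional unitary group*, J. Funct. Anal. 205 (2003).

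[O03b] G. Olshanski, *Probability measures on dual objects to compact symmetric spaces and hypergeometric identities*, Funct. Anal. Appl. 37 (2003).

[O13] G. Olshanski, *Markov dynamics on the dual object to the infinite-dimensional unitary group*, arXiv:1310.6155.

[O15] G. Olshanski, *Approximation of Markov dynamics on the dual object of the infinite-dimensional unitary group*, Funct. Anal. Appl. 49 (2015).

[O16] G. Olshanski, *The representation ring of the unitary groups and Markov processes of algebraic origin*, Adv. Math. 300 (2016); arXiv:1504.01646.

[Q17] Y. Qiu, *Infinite random matrices and ergodic decomposition of finite or infinite Hua–Pickrell measures*, arXiv:1410.1167.
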